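\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\PE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Equi-Energy Sampler on Multimodal Targets:\\ Polynomial Complexity and the Role of the Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

The Equi-Energy sampler of Kou, Zhou and Wong was designed for multimodal distributions, with a number of temperature levels that grows with the dimension. The existing theory does not show that it samples such distributions in polynomial time.

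We prove that it does, under conditions which involve mixing inside the modes and are insensitive to the barriers between them. The complexity is governed by one constant, the norm of a product of linear operators. This constant gives both a finite-time upper bound on the error and a lower bound on the limiting variance. It is polynomial for two modes that share energy rings, for symmetric modes, and for any number of modes when there is one ring and the ladder is fine enough. Rings can also do harm: on four points they can make the variance exponential in the number of levels. As an application, we obtain polynomial bounds for Gaussian mixtures, with random walk Metropolis moves and rings built from empirical quantiles.

\medskip
\noindent Keywords: interacting Markov chain Monte Carlo, equi-energy sampler, multimodal distributions, rapid mixing, local Poincar\'e inequality, Gaussian mixtures.

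\section{Introduction}

A Markov chain with local moves needs a very long time to cross a region of low probability. Tempering methods address this by linking the target to an easy distribution through a ladder of intermediate ones. In the \emph{Equi-Energy} (EE) sampler \cite{KZW}, one chain is run at each level of the ladder. From time to time it jumps to a past state of the preceding level, drawn from the same \emph{energy ring} as its current state. The number $K$ of levels recommended in \cite{KZW} is roughly proportional to the dimension.

Most of the theory is asymptotic, with $K$ fixed. Convergence is studied in \cite{AJDD,HK,FMP}. Schreck, Fort and Moulines \cite{SFM} proposed to build the rings from empirical quantiles of the energy, and proved convergence of the marginals and a strong law for smoothed rings. Fluctuations of interacting samplers are described in \cite{At,BDD,FMPV}.

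The question of the speed of convergence was raised in \cite{HK}. The answers in high dimension are mainly negative: the sampler is exponentially slow on some normal mixtures and on the mean-field Potts model \cite{SW,EL}. On the positive side, Pillai and Smith \cite{PS} give finite-sample bounds under curvature conditions. Del Moral and Doucet \cite{DD} obtain estimates uniform in the level for interacting schemes whose limiting flow forgets its initial condition. Barta \cite{Ba} proves that the sampler with one ring quickly forgets its starting point, and shows that this does not imply convergence. In contrast, bounds in terms of mixing \emph{inside} the modes are known for parallel and simulated tempering \cite{WSH,GLR,LSh,So,Ru} and for sequential Monte Carlo \cite{LSG,HIS}. We know of no such result for EE.

The difficulty is that an error on the weights of the modes is not forgotten at low temperature. It is handed down the ladder, and an estimate that loses a constant factor per level gives an exponential bound. Moreover, the map which transmits the error does not preserve positivity, unlike its counterpart in sequential Monte Carlo. It can really double the error every two levels.

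This paper gives polynomial bounds for EE, with the staggered starting times, the full history and the acceptance rule of \cite{KZW}. We first reduce the complexity of the sampler to a deterministic constant $\Gamma$ (Theorem~\ref{th:main}). We then bound $\Gamma$ under local Poincar\'e inequalities, with no assumption on how often the local moves change mode (Theorem~\ref{th:stab}). Gaussian mixtures, the test case of \cite{KZW,SFM}, are treated in Theorem~\ref{th:gauss}.

We use the Poisson equation as in \cite{AJDD,FMP}, and a first-order expansion along the levels as in \cite{DD,BDD}. The description of the modes as overlapping components comes from \cite{GLR,LSG}. The new steps are a control of the expansion which is polynomial in $K$, and the proof that the first-order terms stay bounded.

Section~\ref{sec:algo} defines the algorithm and $\Gamma$. The results are in Section~\ref{sec:results} and the application is in Section~\ref{sec:gauss}. The proofs are in the Appendix.

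\section{Presentation of the algorithm}\label{sec:algo}

\subsection{Notations}

Let $\pi_0,\dots,\pi_K$ be equivalent probability measures on a measurable space $\X$, the target being $\pi_K$. Set $w_k=\rmd\pi_k/\rmd\pi_{k-1}$. For $k\ge1$, let $\cD_k$ be a finite measurable partition of $\X$ into \emph{rings}, and let $D_k(x)$ be the ring containing $x$. Typically $\pi_k\propto e^{-\beta_kU}$ for an energy $U$, and the rings correspond to intervals of values of $U$.

Let $P_k$ be a $\pi_k$-reversible Markov kernel, with Dirichlet form $\cE_k(f,g)=\pi_k(f(I-P_k)g)$. We write $\cE_k(f)=\cE_k(f,f)$, and similarly for other bilinear forms. The uniform norm is $|f|_\infty$, the standard deviation under $\pi_k$ is $\sd_k(f)$, and $\osc(x)=\max_ix_i-\min_ix_i$ for a vector $x$. The letter $C$ denotes a universal constant which may change from line to line.

\subsection{The Equi-Energy sampler}

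Set $\alpha_k(x,y)=1\wedge(w_k(y)/w_k(x))$. For a probability measure $\theta$, define the accepted part of a jump and the jump kernel by
\[
A_{k,\theta}(x,\rmd y)=\alpha_k(x,y)\,\theta(\rmd y\,|\,D_k(x)),\qquad
H_{k,\theta}(x,\cdot)=A_{k,\theta}(x,\cdot)+(1-A_{k,\theta}1(x))\,\delta_x .
\]
If $\theta(D_k(x))=0$, put $H_{k,\theta}(x,\cdot)=P_k(x,\cdot)$.

Fix a jump probability $\eps\in(0,1/2]$ and a delay $N\ge1$. Level $k$ starts at time $kN$. Its initial state $X^k_{kN}$ is arbitrary and may depend on the past, so that a burn-in is allowed but not required. Its empirical measure is
\[
\theta^k_t=\frac1{t-kN}\sum_{s=kN}^{t-1}\delta_{X^k_s}.
\]
Given the past up to time $t$, the levels that have started move independently. Level $0$ uses $P_0$, and level $k\ge1$ uses
\[
Q_{k,t}=(1-\eps)P_k+\eps H_{k,\theta^{k-1}_t}.
\]
Running the sampler up to time $(K+1)N$ costs at most $(K+1)^2N$ transitions.

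\subsection{The response of a level}

Let $A_k$ and $H_k$ be the kernels obtained for $\theta=\pi_{k-1}$. The kernel $H_k$ is $\pi_k$-reversible; let $\cH_k$ be its Dirichlet form. Put $Q_k=(1-\eps)P_k+\eps H_k$ and $Q_0=P_0$. For bounded $f$, define
\[
\hat f=\sum_{n\ge0}(Q_k^nf-\pi_kf),\qquad T_kf=\eps\,w_k\,(I-H_k)\hat f .
\]
The series converges uniformly under the assumptions below. For $h\in L^2(\pi_{k-1})$, let $u=T_k^*h$ be the $\pi_k$-centred solution of
\begin{equation}\label{eq:forward}
(1-\eps)(I-P_k)u=\eps(I-H_k)(h-u).
\end{equation}
This equation reads $(I-Q_k)u=\eps(I-H_k)h$, so by reversibility
\begin{equation}\label{eq:dual}
\pi_{k-1}(h\,T_kf)=\pi_k(f\,T_k^*h).
\end{equation}
Informally, a small relative error $h$ in the density of level $k-1$ induces the relative error $T_k^*h$ at level $k$. With $T_{j,k}=T_{j+1}\cdots T_k$ and $T_{k,k}=I$, the \emph{response constant} is
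\[
\Gamma=\sup\{\sd_j(T_{j,k}f):\ 0\le j\le k\le K,\ |f|_\infty\le1\}.
\]

\subsection{A toy example}\label{sec:toy}

Let $\X=\{1,2,3,4\}$ and $\pi_k(x)\propto e^{-kx/K}$, with $K$ even. Level $0$ draws independent uniform states. For $k\ge1$, $P_k$ is a lazy Metropolis kernel.
\begin{itemize}
\item For odd $k$, the proposal exchanges $1$ and $4$, and the rings are $\{1,2\}$, $\{3,4\}$.
\item For even $k$, the proposal exchanges $1$ with $3$ and $2$ with $4$, and the rings are $\{1\}$, $\{2,3\}$, $\{4\}$.
\end{itemize}
At each level, local moves and jumps together connect the four points. Equation \eqref{eq:forward} holds as soon as $u$ is constant along local moves and $u-h$ is constant on rings. Up to additive constants, an odd level followed by an even one therefore acts on $f=(1,-1,1,-1)$ by
\[
(1,-1,1,-1)\ \longmapsto\ (0,-2,2,0)\ \longmapsto\ (2,-2,2,-2).
\]
By \eqref{eq:dual}, for every $\eps$,
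\begin{equation}\label{eq:toy}
\sd_0(T_{0,K}f)\ge\pi_0(f\,T_{0,K}f)=2^{K/2}\Var_{\pi_K}(f)\ge\tfrac34\,2^{K/2}.
\end{equation}
Thus good mixing of each kernel $Q_k$ does not control $\Gamma$.

\section{Complexity of the Equi-Energy sampler}\label{sec:results}

\subsection{Assumptions}

One parameter $\Lambda\ge2$ measures the size of the problem. In applications it is polynomial in the dimension.

\begin{itemize}
\item[\bf E1] $K\le\Lambda$. For $k\ge1$, $0<w_k\le\Lambda$ everywhere, and $\pi_k(D)\ge1/\Lambda$ for all $D\in\cD_k$.
\item[\bf E2]
\begin{enumerate}[(a)]
\item Each $P_k$ is a nonnegative operator on $L^2(\pi_k)$, for instance a lazy kernel.
\item $\sum_{n\ge0}|P_0^nf-\pi_0f|_\infty\le\Lambda|f|_\infty$ for all bounded $f$.
\item For $k\ge1$, $\Var_{\pi_k}(f)\le\Lambda\{\cE_k(f)+\cH_k(f)\}$ for all $f\in L^2(\pi_k)$.
\end{enumerate}
\end{itemize}

The modes are described by functions $p_{k,1},\dots,p_{k,J}\ge0$ with sum $1$, for example the indicators of a partition. The algorithm does not know them. Mode $i$ has weight $\omega_{k,i}=\pi_k(p_{k,i})$ and law $\nu_{k,i}=p_{k,i}\pi_k/\omega_{k,i}$.

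\begin{itemize}
\item[\bf E3] For $1\le k\le K$:
\begin{enumerate}[(a)]
\item $\omega_{k,i}\ge\omega_*\ge1/\Lambda$ for all $i$, and $\sum_i\omega_{k,i}\Var_{\nu_{k,i}}(f)\le\Lambda\,\cE_k(f)$ for all $f\in L^2(\pi_k)$.
\item If $k\ge2$, then $p_{k,i}w_k\le\Lambda\,p_{k-1,i}$ for all $i$.
\item $P_k(x,\cdot)=r_k(x)\delta_x+P'_k(x,\cdot)$, where $0\le r_k\le1-1/\Lambda$ and $0\le P'_k(x,\cdot)\le e^\Lambda(1\wedge w_k(x))^{-\Lambda}\pi_k$.
\end{enumerate}
\end{itemize}

\subsection{Complexity results}

Below, $C_0$ is a fixed and sufficiently large universal constant.

\begin{theorem}\label{th:main}
Assume E1--E3 and $\eps\le\Lambda^{-C_0}$. Set $V=\Lambda(1+\Gamma)/\eps$. Let $k\le K$, $|f|_\infty\le1$ and $\delta,\gamma\in(0,1/2)$. If $N\ge V^C\delta^{-2}\log(1/(\delta\gamma))$, then, whatever the initial states,
\begin{enumerate}[(a)]
\item $\PP\big(\sup_{t\ge(k+1)N}|\theta^k_tf-\pi_kf|>\delta\big)\le\gamma$;
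\item $|\PE f(X^k_t)-\pi_kf|\le\delta$ for all $t\ge(k+1)N$.
\end{enumerate}
Moreover, $\sigma_N^2=N\,\PE[(\theta^k_{(k+1)N}f-\pi_kf)^2]$ satisfies
\begin{equation}\label{eq:var}
\max_{j\le k}\frac{\Var_{\pi_j}(T_{j,k}f)}{3(K+1)}\le\liminf_{N\to\infty}\sigma_N^2\le\limsup_{N\to\infty}\sigma_N^2\le V^C.
\end{equation}
The lower bound requires only E1, E2 and $\eps\le1/2$.
\end{theorem}

Part (b) is a mixing time bound in total variation. By \eqref{eq:var}, when $1/\eps$ is polynomial in $\Lambda$, the limiting variances of all levels are polynomial if and only if $\Gamma$ is.

To bound $\Gamma$, consider the flow of accepted jumps between two modes,
\[
F_k(i,j)=\pi_k(p_{k,i}\,A_kp_{k,j})=F_k(j,i).
\]
If a jump chose its destination mode independently of its origin, $F_k(i,j)$ would be proportional to $\omega_{k,i}\omega_{k,j}$. We measure the departure from this form, and the change of the weights, by
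\begin{align*}
\kappa_k&=\min_{1/\Lambda\le c\le\Lambda}\ \max_i\sum_{j\ne i}\Big|\frac{F_k(i,j)}{c\,\omega_{k,i}}-\omega_{k,j}\Big|,\\
v_k&=\min\Big\{\sum_i|\omega_{k,i}-\omega_{k-1,i}|,\ |w_k|_\infty-1\Big\}.
\end{align*}
Call an interval $I\subset\{2,\dots,K\}$ \emph{balanced} if
\begin{equation}\label{eq:balanced}
\Big(\sum_{k\in I}\kappa_k^2\Big)\Big(1+\sum_{k\in I}v_k\Big)\le\frac{\omega_*}{200}.
\end{equation}

\begin{theorem}\label{th:stab}
Assume E1--E3 and $\eps\le\Lambda^{-C_0}$. If $\{2,\dots,K\}$ is a union of $b$ balanced intervals, then $\Gamma\le4\Lambda^22^b$.
\end{theorem}

\begin{corollary}\label{cor}
Assume E1--E3 and take $\eps=\Lambda^{-C_0}$. Conclusions (a) and (b) of Theorem~\ref{th:main} hold for $N\ge\Lambda^C\delta^{-2}\log(1/(\delta\gamma))$ in each of the following cases.
\begin{enumerate}[(i)]
\item Each level has one ring, $w_k\le1+\eta$ for all $k$, and $K\eta^2(1+K\eta)\le\omega_*/200$.
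\item There are two modes, and $F_k(1,2)\ge1/\Lambda$ for all $k$.
\item For each $k$, $w_k$ and $D_k$ are functions of an energy $U$ which has the same law under $\nu_{k,1},\dots,\nu_{k,J}$.
\end{enumerate}
\end{corollary}

Case (iii) covers modes that are permuted transitively by symmetries of the model. Case (i) only asks for a fine ladder. For instance, if $\pi_k\propto e^{-kU/K}\pi_0$ with $0\le U\le B$ and $B\ge1$, it holds with $\eta=2B/K$ as soon as $K\ge2400B^3/\omega_*$. In both cases the cost is polynomial in the number of modes.

The example of Section~\ref{sec:toy} satisfies E1--E3 with singletons as modes and $\Lambda=K\vee C$. By \eqref{eq:toy} and \eqref{eq:var}, its limiting variance is at least $2^K/(6(K+1))$. With the same ladder and local kernels, $\eps=\Lambda^{-C_0}$ and one ring, case (i) applies for large $K$ and the limiting variance is at most $K^C$. So rings can cost an exponential factor, and some condition on the flows is needed in Theorem~\ref{th:stab}.

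\subsection{Comments on the assumptions}

Condition E3a is a decomposition of the type used in \cite{GLR,LSG}. It does not require $P_k$ to be irreducible. Some lower bound on the weights is unavoidable, since a mode that is exponentially rare at high temperature is not found \cite{SW,Ba}. For a fixed partition into modes, E3b follows from E1. On a finite space, E3c holds with $r_k=0$ when $\min_x\pi_k(x)\ge e^{-\Lambda}$.

Condition E2c says that local moves and ideal jumps together connect the space. With one ring it follows from E1, because $A_k(x,\cdot)\ge\pi_k/|w_k|_\infty$. With several rings, it can be read on the flows.

\begin{lemma}\label{lem:flows}
\begin{enumerate}[(a)]
\item If E3a holds and $F_k(i,j)\ge1/\Lambda$ for all $i\ne j$, then E2c holds at level $k$ with constant $5\Lambda^2$.
\item Let $w_k$ and $D_k$ be functions of $U$. Let $\chi_k^2$ be the largest, over $i$, of the $\chi^2$-divergences of the law of $U$ under $\nu_{k,i}$ from its law under $\pi_k$. Then the acceptance rate $c_k=\pi_k(A_k1)$ satisfies $c_k\ge1/|w_k|_\infty$ and $1-c_k\le\pi_{k-1}|w_k-1|$, and
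\[
\Big|\frac{F_k(i,j)}{\omega_{k,i}\omega_{k,j}}-c_k\Big|\le2\chi_k\sqrt{1-c_k}+\chi_k^2 .
\]
\end{enumerate}
\end{lemma}

Condition E1 excludes nearly empty rings, which is the purpose of the quantile rule of \cite{SFM}. The logarithmic dependence on $\gamma$ allows such adaptive choices. Suppose that each $\cD_l$ is selected at time $lN$ from the past of the sampler, and then kept. Let $\mathfrak D$ be a finite set of sequences $(\cD_1,\dots,\cD_k)$, for each of which Theorem~\ref{th:main}(a) holds. Then
\begin{equation}\label{eq:adapt}
\PP\Big((\cD_1,\dots,\cD_k)\in\mathfrak D,\ \sup_{t\ge(k+1)N}|\theta^k_tf-\pi_kf|>\delta\Big)\le|\mathfrak D|\,\gamma .
\end{equation}
Indeed, on the event that a given sequence is selected, levels $0,\dots,k$ can be coupled to coincide with the sampler that uses this sequence from the start. The bound follows by summing over $\mathfrak D$.

\section{Application to Gaussian mixtures}\label{sec:gauss}

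Let $\pi=\sum_{i=1}^Ja_i\mathcal N(\mu_i,I_d)$ with $J,d\ge2$. Let $a=\min_ia_i>0$, and let $R\ge1$ bound all $|\mu_i|$. The energy is $U(x)=-\log\sum_ia_ie^{-|x-\mu_i|^2/2}$. Its barriers can be of order $R^2$. For $0<\eta\le1/d$, take
\[
K=\Big\lceil\frac{\log(dR^2)}{\log(1+\eta)}\Big\rceil,\qquad\beta_k=(1+\eta)^{k-K},\qquad\pi_k\propto e^{-\beta_kU}.
\]
For $k\ge1$, $P_k$ is the lazy random walk Metropolis kernel with increments $\mathcal N(0,I_d/(\beta_kd))$. The kernel $P_0$ is the lazy independence sampler with proposal $\mathcal N(0,(1+1/d)I_d/\beta_0)$.

Level $k$ has $S$ rings $\{\xi_{\ell-1}<U\le\xi_\ell\}$, with $\xi_0=-\infty$ and $\xi_S=+\infty$. They are chosen when the level starts: $\xi_\ell$ is the smallest multiple of $1/(8S)$ such that $\theta^{k-1}_{kN}(U\le\xi_\ell)\ge\ell/S$.

\begin{theorem}\label{th:gauss}
There are universal constants $C_1,C_2,C_3$ with the following property. Let $L=dRS/a$ and $\eps=L^{-C_2}$, and assume that either
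\begin{enumerate}[(i)]
\item $S=1$ and $\eta=L^{-C_1}$, or
\item $S$ is arbitrary, $\eta=1/d$ and $d\ge a^{-C_1}$.
\end{enumerate}
Let $|f|_\infty\le1$, $\delta,\gamma\in(0,1/2)$ and $N\ge L^{C_3}\delta^{-2}\log(1/(\delta\gamma))$. Then, whatever the initial states,
\[
\PP\Big(\sup_{t\ge(K+1)N}|\theta^K_tf-\pi f|>\delta\Big)\le\gamma .
\]
\end{theorem}

No separation or symmetry of the components is assumed.

\section{Conclusion}

The Equi-Energy sampler has polynomial complexity on a broad class of multimodal targets. With one ring and a fine ladder, local mixing and lower bounds on the weights are the essential conditions. With several rings, one must also control how the rings discriminate between the modes.

The results have three limits. The exponents are far from optimal, and the jump probability is taken polynomially small. The adaptive rings are fixed when a level starts, whereas \cite{SFM} update them at every step. Finally, the lower bound concerns the variance as $N\to\infty$; we do not prove that the example of Section~\ref{sec:toy} fails for every subexponential $N$.

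\appendix

\section{Results on the transition kernels}

When a level $k\ge1$ is fixed, we drop the index, write $\pi^-=\pi_{k-1}$, and denote the norm of $L^2(\pi)$ by $\|\cdot\|$. The measure
\begin{equation}\label{eq:sym}
\pi(\rmd x)A(x,\rmd y)=\un_{\{D(x)=D(y)\}}\,\frac{w(x)\wedge w(y)}{\pi^-(D(x))}\,\pi^-(\rmd x)\pi^-(\rmd y)
\end{equation}
is symmetric, which gives the reversibility of $H$. By E1 there are at most $\Lambda$ rings, each with $\pi^-(D)\ge\Lambda^{-2}$. Since $w(y)/\Lambda\le\alpha(x,y)\le w(y)/w(x)$,
\begin{equation}\label{eq:minor}
A(x,\cdot)\ge\Lambda^{-2}\pi(\cdot\,|\,D(x)),\qquad w(x)A(x,\cdot)\le\Lambda^2\pi .
\end{equation}

\begin{lemma}\label{lem:poisson}
Assume E1 and E2, and set $\tau=4\Lambda^2/\eps$. Then $\sum_n|Q^nf-\pi f|_\infty\le\tau|f|_\infty$ and $\|\hat f\|\le\tau\sd(f)$. The spectrum of $Q$ lies in $[-1/2,1]$.
\end{lemma}

\begin{proof}
By E2a and E2c, the spectrum of $Q$ on centred functions lies in $[-\eps,1-\eps/\Lambda]$. Hence $\sum_n\|Q^nf\|\le(\Lambda/\eps)\|f\|$ for centred $f$. By \eqref{eq:minor}, $Q=\iota\Pi+(1-\iota)Q'$, where $\iota=\eps/\Lambda^2$, $\Pi(x,\cdot)=\pi(\cdot\,|\,D(x))$ and $Q'$ is Markov. Thus
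\[
Q^nf=(1-\iota)^nQ'^nf+\iota\sum_{l<n}(1-\iota)^lQ'^l\,\Pi\,Q^{n-1-l}f .
\]
As $|\Pi\varphi|_\infty\le\sqrt\Lambda\|\varphi\|$, we get $\sum_n|Q^nf|_\infty\le2\Lambda^2|f|_\infty/\eps$ for centred $f$. Centring at most doubles the uniform norm.
\end{proof}

The first and last assertions also hold at level $0$, by E2. Under E1 and E2 the quantity
\[
G=\sup\{|T_{j,k}f|_\infty:\ j\le k\le K,\ |f|_\infty\le1\}
\]
is therefore finite, and $G\ge1$.

\begin{lemma}\label{lem:sup}
Assume E1--E3 and $\eps\le\Lambda^{-C_0}$. Then $G\le\Lambda^C(1+\Gamma)$.
\end{lemma}

\begin{proof}
It suffices to prove $|Tf|_\infty\le\frac12|f|_\infty+\Lambda^C\sd(f)$ and to iterate. Let $|f|_\infty=1$, $g=\hat f$ and $\vartheta=1/(32\Lambda^3)$. By \eqref{eq:minor}, $|Tf|\le\eps w|g|+\eps\Lambda^2\|g\|$. Where $w<\vartheta$, we have $\eps w|g|\le\eps\vartheta\tau\le1/2$.

Suppose now $w(x)\ge\vartheta$, and let $n_1=\lceil\Lambda\log(1/\vartheta)\rceil$. By E3c and the invariance of $\pi$,
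\[
P^{n_1}(x,\cdot)=r(x)^{n_1}\delta_x+\varrho\,\pi,\qquad r(x)^{n_1}\le\vartheta,\quad0\le\varrho\le B:=\Lambda e^\Lambda\vartheta^{-\Lambda}.
\]
For any $\varphi\ge0$ with $\pi\varphi\le1$, E3a gives
\[
\|\varphi\|^2\le\Lambda\cE(\varphi)+\sum_i\omega_i(\nu_i\varphi)^2\le\Lambda\cE(\varphi)+\Lambda .
\]
By E2a it follows that $\|P\varphi\|^2\le\|\varphi\|^2-\cE(\varphi)\le(1-1/\Lambda)\|\varphi\|^2+1$. Hence $\|P^{n_2}\varrho\|^2\le1+\Lambda$ for $n_2=\lceil\Lambda\log B\rceil$.

With $n=n_1+n_2\le\Lambda^C$, reversibility gives $|P^ng(x)|\le\vartheta\tau+\sqrt{1+\Lambda}\,\|g\|$. Also $|g-Q^ng|_\infty\le2n$ and $|Q^ng-P^ng|_\infty\le2n\eps\tau$. Since $\eps\tau=4\Lambda^2$,
\[
\eps w(x)|g(x)|\le2n\eps\Lambda(1+4\Lambda^2)+\tfrac18+\Lambda^C\sd(f)\le\tfrac12+\Lambda^C\sd(f).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Until Lemma~\ref{lem:sup} is invoked, only E1 and E2 are used. Let $\delta\le1/(2\Lambda^2)$ and $N\delta^2\ge1$, and put
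\[
\Delta_k(f)=\sup_{t\ge(k+1)N}|\theta^k_tf-\pi_kf|,\qquad q_k=\sup_{|f|_\infty\le1}\PP(\Delta_k(f)>\delta).
\]
If $(Y_n)$ is a martingale started at $0$ with increments bounded by $B$, then
\begin{equation}\label{eq:azuma}
\PP\big(\textstyle\sup_{n\ge N}|Y_n|/n>Bx\big)\le2e^{-Nx^2/2}.
\end{equation}
This is the maximal inequality for the supermartingales $\exp(\pm xY_n/B-nx^2/2)$.

\subsection{Expansion of one level}

Fix $k\ge1$. For $s\ge kN$, write $\theta_s=\theta^{k-1}_s$ and $e_s=\theta_s-\pi^-$. Because of the delay, $\theta_s$ always contains at least $N$ points. Define
\[
\Psi_s\varphi(x)=\frac1{\pi^-(D(x))}\int_{D(x)}\big[\alpha(x,y)(\varphi(y)-\varphi(x))+(I-H)\varphi(x)\big]\,e_s(\rmd y).
\]

\begin{lemma}\label{lem:kernel}
Let $|\varphi|_\infty\le1$. Outside an event of probability at most $\Lambda^Cq_{k-1}/\delta$, for all $s\ge kN$,
\begin{gather*}
|\Psi_s\varphi|_\infty\le10\Lambda^2\delta,\qquad|(H_{\theta_s}-H)\varphi|_\infty\le20\Lambda^2\delta,\\
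|(H_{\theta_s}-H)\varphi-\Psi_s\varphi|_\infty\le20\Lambda^4\delta^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Using quantiles of $w$, choose at most $C/\delta$ sets $B$ of the form $\{w>u\}$ or $\{w\ge u\}$, including $\emptyset$ and $\X$, such that every set $\{w>u\}$ lies between two of them whose $\pi^-$-masses differ by at most $\delta$. Discard the event that $\Delta_{k-1}$ exceeds $\delta$ for one of the functions $\un_{D\cap B}$ or $\varphi_\pm\un_{D\cap B}$. By monotonicity, for all $s$, $u$ and $D$,
\[
|e_s(\varphi\un_{D\cap\{w>u\}})|\le4\delta,\qquad|e_s(D\cap\{w>u\})|\le2\delta,\qquad|e_s(D)|\le\delta .
\]
The first bound follows from $\alpha(x,y)=\int_0^1\un_{\{w(y)>uw(x)\}}\rmd u$.

The bracket in $\Psi_s\varphi(x)$ has zero integral on $D(x)$ under $\pi^-$. Since $\theta_s(D)\ge\pi^-(D)/2>0$, this gives
\[
(H_{\theta_s}-H)\varphi(x)=\frac{\pi^-(D(x))}{\theta_s(D(x))}\,\Psi_s\varphi(x),
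\]
and the other two bounds follow.
\end{proof}

\begin{lemma}\label{lem:expansion}
Let $|f|_\infty\le1$ and $M^k_s(f)=\hat f(X^k_{s+1})-Q_{k,s}\hat f(X^k_s)$. For $n=t-kN\ge N$,
\begin{equation}\label{eq:expansion}
\theta^k_tf-\pi_kf=\frac1n\sum_{s=kN}^{t-1}\big\{M^k_s(f)+e_s(T_kf)\big\}+R^k_t(f),
\end{equation}
where $\sup_t|R^k_t(f)|\le\Lambda^C\tau\delta^2\log(1/\delta)$ outside an event of probability at most $\delta^{-C}(q_{k-1}+e^{-N\delta^2/2})$.
\end{lemma}

\begin{proof}
For any bounded $\psi$, the Poisson equation gives
\begin{equation}\label{eq:poisson}
\psi(X_s)-\pi\psi=M_s(\psi)+\hat\psi(X_s)-\hat\psi(X_{s+1})+\eps(H_{\theta_s}-H)\hat\psi(X_s).
\end{equation}
Let $g=\hat f$. As $H$ is reversible and preserves the rings, $\pi(\un_D(I-H)g)=0$. Using also $w(x)\alpha(x,y)=w(y)\alpha(y,x)$, we get $\eps\pi(\Psi_sg)=e_s(Tf)$. Therefore
\begin{multline*}
R_t(f)=\frac{g(X_{kN})-g(X_t)}n+\frac\eps n\sum_s\big[(H_{\theta_s}-H)g-\Psi_sg\big](X_s)\\
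+\frac\eps n\sum_s\big[\Psi_sg(X_s)-\pi(\Psi_sg)\big].
\end{multline*}
The first two terms are handled by $1/N\le\delta^2$ and Lemma~\ref{lem:kernel}. It remains to show that the last one is also of second order.

\emph{Step 1: product terms.} Let $\psi,\zeta$ be deterministic functions bounded by $1$. Let either $c_s=e_s(\zeta)$ for all $s$, or $c_s=\delta$ for all $s$. We claim that
\begin{equation}\label{eq:W}
W:=\sup_{n\ge N}\Big|\frac1n\sum_{s=kN}^{kN+n-1}c_s(\psi(X_s)-\pi\psi)\Big|\le30\Lambda^2\tau\delta^2
\end{equation}
outside an event of probability at most $q'=\Lambda^Cq_{k-1}/\delta+2e^{-N\delta^2/2}$.

We may assume $\sup_s|c_s|\le\delta$. Insert \eqref{eq:poisson}. The martingale part is at most $2\tau\delta^2$, by \eqref{eq:azuma} applied to the increments $c_s\un_{\{|c_s|\le\delta\}}M_s(\psi)$. Since $|c_{s+1}-c_s|\le2/N$, summation by parts bounds the telescoping part by $4\tau/N\le4\tau\delta^2$. The last part is at most $20\Lambda^2\tau\delta^2$ by Lemma~\ref{lem:kernel}. This proves \eqref{eq:W}.

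\emph{Step 2: the function $\un_{\{w<\delta\}}\Psi_sg$.} We have $\pi(w<\delta)=\pi^-(w\un_{\{w<\delta\}})\le\delta$. By \eqref{eq:W} with $c_s=\delta$, the frequency of visits to $\{w<\delta\}$ is at most $\delta+30\Lambda^2\tau\delta$. Since $|\Psi_sg|_\infty\le10\Lambda^2\tau\delta$ and $\eps\tau=4\Lambda^2$, the contribution to $R_t(f)$ is at most $\Lambda^C\tau\delta^2$.

\emph{Step 3: the function $\un_{\{w\ge\delta\}}\Psi_sg$.} When $w(x)\ge\delta$,
\[
\alpha(x,y)=\int_0^\Lambda\Big[\frac{u\vee\delta}{w(x)}\un_{\{w(x)>u\}}\Big]\un_{\{w(y)>u\}}\frac{\rmd u}{u\vee\delta},
\]
and the bracket lies in $[0,1]$. Summing over the rings, we obtain
\[
\un_{\{w(x)\ge\delta\}}\Psi_sg(x)=\int e_s(\zeta_z)\,\psi_z(x)\,\mu(\rmd z).
\]
Here $\zeta_z$ and $\psi_z$ are deterministic and bounded by $1$, and $\mu$ is a deterministic positive measure of mass $|\mu|\le\Lambda^C\tau\log(1/\delta)$. Let $W_z\le4$ be the corresponding quantity in \eqref{eq:W}. Then $\PE(W_z-30\Lambda^2\tau\delta^2)_+\le4q'$. By Fubini's theorem and Markov's inequality,
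\[
\PP\Big(\int W_z\,\mu(\rmd z)>60\Lambda^2\tau\delta^2|\mu|\Big)\le q'/\delta^2 .
\]
The contribution to $R_t(f)$ is at most $\eps\int W_z\,\mu(\rmd z)$, which concludes the proof.
\end{proof}

At level $0$, with $Q_{0,s}=P_0$, \eqref{eq:expansion} holds without the term $e_s$ and with $|R^0_t(f)|\le2\tau/N$.

\subsection{Proof of (a) and (b)}

Let $f_j=T_{j,k}f$, so that $|f_j|_\infty\le G$. The average of $e_s(T_kf)$ in \eqref{eq:expansion} is at most $\Delta_{k-1}(f_{k-1})$ in absolute value. By iteration,
\[
\Delta_k(f)\le\sum_{j=0}^k\Big\{\sup_{n\ge N}\Big|\frac1n\sum_{s=jN}^{jN+n-1}M^j_s(f_j)\Big|+\sup_t|R^j_t(f_j)|\Big\}.
\]
Put $V'=\Lambda G/\eps$ and $x=\delta/(4(K+1)G\tau)$. By \eqref{eq:azuma}, the martingale terms add up to at most $\delta/2$, except with probability $2(K+1)e^{-Nx^2/2}$. If $\delta\le V'^{-C}$, the bounds of Lemma~\ref{lem:expansion} on the remainders also add up to at most $\delta/2$. Hence $q_k\le\delta^{-C}(e^{-Nx^2/2}+\max_{j<k}q_j)$, and
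\begin{equation}\label{eq:tail}
q_k\le\delta^{-C(K+1)}\exp(-N\delta^2/V'^{\,C})\qquad\text{for }\delta\le V'^{-C}.
\end{equation}
The losses at the successive levels thus affect only the prefactor. By Lemma~\ref{lem:sup}, $V'\le V^C$. Applying \eqref{eq:tail} with $\delta\wedge V'^{-C}$ in place of $\delta$ proves (a).

For (b), let $n=t-kN\ge0$ and $\varphi_i=Q_k^if-\pi_kf$. Then
\[
\PE f(X_t)-\pi f=\PE\varphi_n(X_{kN})+\eps\sum_{i<n}\PE\big[(H_{\theta_{t-1-i}}-H)\varphi_i(X_{t-1-i})\big],
\]
without the sum if $k=0$. The sequence $|\varphi_i|_\infty$ is nonincreasing and has sum at most $\tau$. By Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:marginal}
|\PE f(X^k_t)-\pi_kf|\le\frac\tau{t-kN+1}+\Lambda^C\Big(\delta+\frac{q_{k-1}}\delta\Big).
\end{equation}
It remains to use (a) with accuracy $\delta'=\delta/\Lambda^C$ and failure probability $\delta'^2$.

\subsection{Proof of \eqref{eq:var}}

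Iterating \eqref{eq:expansion} at $t=(k+1)N$ gives
\[
\theta^k_tf-\pi_kf=\sum_{j=0}^k\sum_{s=jN}^{t-1}\lambda_{j,s}M^j_s(f_j)+R .
\]
The weights are deterministic, with $0\le\lambda_{j,s}\le1/N$ and $\sum_s\lambda_{j,s}=1$, and $|R|\le\sum_j\sup_t|R^j_t(f_j)|$. This identity shows that $R$ is bounded uniformly in $N$. Taking $\delta=N^{-1/3}$ in \eqref{eq:tail} and Lemma~\ref{lem:expansion}, we get $\PE R^2=o(1/N)$.

The increments $M^j_s(f_j)$ are orthogonal, since the levels move independently given the past. They are bounded by $2\tau G$. Thus
\[
\sigma_N^2=N\sum_{j,s}\lambda_{j,s}^2\,\PE[M^j_s(f_j)^2]+o(1)\le4(K+1)\tau^2G^2+o(1),
\]
which gives the upper bound.

For the lower bound, fix $j$. By Lemma~\ref{lem:kernel} and \eqref{eq:marginal}, uniformly in $s\ge jN+\sqrt N$,
\[
\PE[M^j_s(f_j)^2]\longrightarrow\pi_j\big(\hat f_j^2-(Q_j\hat f_j)^2\big)\ge\tfrac13\Var_{\pi_j}(f_j).
\]
The inequality holds because $(1+z)/(1-z)\ge1/3$ on $[-1/2,1)$. These times $s$ carry weight $1-o(1)$, and there are at most $(K+1)N$ of them. By the Cauchy--Schwarz inequality, their squared weights add up to at least $(1-o(1))/((K+1)N)$. \qed

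\section{Proof of Theorem~\ref{th:stab}}

\subsection{Reduction to the modes}

For $f\in L^2(\pi_l)$ and vectors $x,y\in\mathbb R^J$, define
\begin{gather*}
m_l(f)=(\nu_{l,i}f)_{i\le J},\qquad s_l(f)^2=\sum_i\omega_{l,i}\Var_{\nu_{l,i}}(f),\\
\bar\cH_l(x,y)=\frac12\sum_{i,j}F_l(i,j)(x_i-x_j)(y_i-y_j).
\end{gather*}
Dropping the index $l$, we have
\begin{align}
|\Cov_\pi(f,\varphi)-\Cov_\omega(m(f),m(\varphi))|&\le s(f)s(\varphi),\label{eq:red1}\\
|\cH(f,\varphi)-\bar\cH(m(f),m(\varphi))|&\le2s(f)\sd(\varphi)+2\sd(f)s(\varphi).\label{eq:red2}
\end{align}
The first inequality follows from the total covariance formula. For the second, consider the quadratic form
\[
\mathcal B(\phi)=\frac12\sum_{i,j}\int(\phi(x,i)-\phi(y,j))^2p_i(x)p_j(y)\,\pi(\rmd x)A(x,\rmd y).
\]
By \eqref{eq:sym}, $\mathcal B(\phi)$ is at most twice the variance of $\phi$ under $p_i(x)\pi(\rmd x)$. The form reduces to $\cH$ on functions of $x$ and to $\bar\cH$ on functions of $i$. The left side of \eqref{eq:red2} is $|\mathcal B(f-m(f),\varphi)+\mathcal B(m(f),\varphi-m(\varphi))|$, and the Cauchy--Schwarz inequality applies.

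\subsection{Propagation of an error}

Fix levels $l_0<k$ and a centred $u_{l_0}\in L^2(\pi_{l_0})$ of norm $1$. Put $u_l=T_l^*u_{l-1}$ and $n_l=\sd_l(u_l)$. By \eqref{eq:dual}, it suffices to prove $n_k\le4\Lambda^22^b$. At level $l$ we write $u=u_l$ and $h=u_{l-1}$, so that
\begin{equation}\label{eq:weak}
(1-\eps)\cE_l(u,\varphi)=\eps\cH_l(h-u,\varphi)\qquad\text{for all }\varphi\in L^2(\pi_l).
\end{equation}

\emph{Step 1: the error is almost constant in each mode.} We have $\sd_l(h)\le\sqrt\Lambda\,n_{l-1}$. Taking $\varphi=u$ in \eqref{eq:weak} and using E2c gives
\[
n_l^2/\Lambda\le\cH_l(h,u)\le2\sqrt\Lambda\,n_{l-1}n_l,\qquad(1-\eps)\cE_l(u)\le\eps\cH_l(h)/4 .
\]
Hence $n_l\le2\Lambda^{3/2}n_{l-1}$ and, by E3a, $s_l(u_l)\le\sqrt\eps\,\Lambda\,n_{l-1}$. Set
\[
x_l=m_l(u_l),\qquad o_l=\osc(x_l),\qquad O_l=\max\{1,o_{l_0+1},\dots,o_l\}.
\]
Then $o_{l_0+1}\le2\sqrt\Lambda\,n_{l_0+1}\le4\Lambda^2$. Since $n_l\le o_l/2+s_l(u_l)$, an induction gives $n_l\le O_l$.

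From now on $l\ge l_0+2$, and $\rho$ denotes a quantity of the form $\Lambda^C\sqrt\eps$. By E3b,
\[
\sum_i\omega_{l,i}\,\nu_{l,i}\big[(h-x_{l-1,i})^2\big]\le\Lambda\,s_{l-1}(h)^2 .
\]
Consequently
\begin{equation}\label{eq:slow}
s_l(u)+s_l(h)+|m_l(h)-x_{l-1}|_\infty\le\rho\,O_l .
\end{equation}
Let $c$ attain the minimum in $\kappa_l$. For $i\ne j$ write
\begin{equation}\label{eq:defect}
F_l(i,j)=c\,\omega_{l,i}(\omega_{l,j}+E_{ij}),\qquad\sum_{j\ne i}|E_{ij}|\le\kappa_l .
\end{equation}
Finally put $y_l=x_{l-1}-x_l$ and $d_l=\osc(y_l)$.

\emph{Step 2: an approximate maximum principle.} Fix a mode $i$. Let $\psi=p_{l,i}/\omega_{l,i}$ and
\[
\varphi=c\eps\,\big(c\eps+(1-\eps)(I-P_l)\big)^{-1}\psi .
\]
The operator applied to $\psi$ is a $\pi_l$-reversible Markov kernel. So $\varphi\ge0$, $\pi_l\varphi=1$ and $\|\varphi\|\le\|\psi\|\le\sqrt\Lambda$. In particular $b_j=\omega_{l,j}\nu_{l,j}(\varphi)$ defines a probability vector.

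We have $(1-\eps)(I-P_l)\varphi=c\eps(\psi-\varphi)$. This gives $\cE_l(\varphi)\le\eps\Lambda^2$, hence $s_l(\varphi)\le\rho$. It also turns \eqref{eq:weak} into
\[
x_{l,i}=\pi_l(u\varphi)+c^{-1}\cH_l(h-u,\varphi).
\]
By \eqref{eq:red1}, \eqref{eq:red2} and \eqref{eq:slow}, the right side is within $\rho O_l$ of $\sum_jb_jx_{l,j}+c^{-1}\bar\cH_l(y_l,m_l(\varphi))$. By \eqref{eq:defect} and the symmetry of $F_l$, this last expression equals
\[
\sum_jb_jx_{l-1,j}-\sum_j\omega_{l,j}y_{l,j}+\sum_jb_j\sum_{j'\ne j}E_{jj'}(y_{l,j}-y_{l,j'}).
\]
The first term is a convex combination of the coordinates of $x_{l-1}$. The second does not depend on $i$. The third is at most $\kappa_ld_l$ in absolute value. Therefore
\begin{equation}\label{eq:max}
o_l\le o_{l-1}+2\kappa_ld_l+\rho\,O_l .
\end{equation}

\emph{Step 3: dissipation.} Taking $\varphi=u$ in \eqref{eq:weak} gives $\cH_l(h-u,u)\ge0$. Hence $\bar\cH_l(y_l,x_l)\ge-\rho O_l^2$. By \eqref{eq:defect},
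\[
|c^{-1}\bar\cH_l(y_l,x_l)-\Cov_{\omega_l}(y_l,x_l)|\le\kappa_lo_ld_l/2 .
\]
Expanding the variance of $x_{l-1}=x_l+y_l$, we obtain
\begin{equation}\label{eq:diss}
\Var_{\omega_l}(x_l)+\Var_{\omega_l}(y_l)\le\Var_{\omega_l}(x_{l-1})+\kappa_lo_ld_l+\rho\,O_l^2 .
\end{equation}
Furthermore,
\begin{equation}\label{eq:transfer}
\Var_{\omega_l}(x_{l-1})\le\Var_{\omega_{l-1}}(x_{l-1})+(v_l+\rho)O_l^2 .
\end{equation}
For the first term in the definition of $v_l$, this follows by centring $x_{l-1}$ at its $\omega_{l-1}$-mean. For the second, it follows from $\Var_{\pi_l}(h)\le|w_l|_\infty\Var_{\pi_{l-1}}(h)$, together with \eqref{eq:red1} and Step 1.

\emph{Step 4: a balanced interval at most doubles the error.} Take $C_0$ so large that all the sums of terms $\rho$ below are at most $1/4$. Let $I=\{l_1+1,\dots,l_2\}$ be balanced, with $l_1\ge l_0+1$. Put $O=O_{l_2}$ and $Y=O^{-1}\sum_{l\in I}\kappa_ld_l$. Summing \eqref{eq:diss} and \eqref{eq:transfer} over $I$ gives
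\[
\sum_{l\in I}\Var_{\omega_l}(y_l)\le O^2\Big(1+\sum_{l\in I}v_l+Y\Big).
\]
Now $d_l^2\le2\Var_{\omega_l}(y_l)/\omega_*$. By the Cauchy--Schwarz inequality and \eqref{eq:balanced},
\[
Y^2\le\frac2{\omega_*}\Big(\sum_{l\in I}\kappa_l^2\Big)\Big(1+\sum_{l\in I}v_l+Y\Big)\le\frac{1+Y}{100},
\]
so $Y\le1/8$. Summing \eqref{eq:max}, we get $o_l\le O_{l_1}+O/2$ for all $l\in I$, that is $O_{l_2}\le2O_{l_1}$.

Subintervals of balanced intervals are balanced. Thus $n_k\le O_k\le2^bO_{l_0+1}\le4\Lambda^22^b$. \qed

\subsection{Proofs of Lemma~\ref{lem:flows} and Corollary~\ref{cor}}

\begin{proof}[Proof of Lemma~\ref{lem:flows}]
(a) We have $\Var_\omega(m(f))\le\Lambda\bar\cH(m(f))$. The triangle inequality for $\mathcal B^{1/2}$ gives $\bar\cH(m(f))\le2\cH(f)+4s(f)^2$. It remains to use $\Var_\pi(f)=s(f)^2+\Var_\omega(m(f))$ and E3a.

(b) Since $\alpha(x,y)\ge w(y)/|w|_\infty$,
\[
c\,|w|_\infty\ge\sum_D\pi(D)^2/\pi^-(D)\ge1 .
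\]
By \eqref{eq:sym}, $1-c=\frac12\PE|w(X)-w(Y)|$ for a pair $(X,Y)$ with both marginals equal to $\pi^-$. This is at most $\pi^-|w-1|$.

Write the conditional expectation of $p_i$ given $U$ under $\pi$ as $\omega_i(1+g_i)$. Then $\pi g_i=0$ and $\|g_i\|\le\chi$. The density of $A(x,\rmd y)$ with respect to $\pi(\rmd y)$ depends only on $(U(x),U(y))$, so
\[
\frac{F(i,j)}{\omega_i\omega_j}=c-\pi\big((1-A1)(g_i+g_j)\big)+\pi(g_iAg_j).
\]
Finally $\|1-A1\|^2\le1-c$, and $A$ is a contraction of $L^2(\pi)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
It suffices to show that $\{2,\dots,K\}$ is balanced. In case (i), $F_k(i,j)\ge\omega_{k,i}\omega_{k,j}/(1+\eta)$ and $\sum_jF_k(i,j)\le\omega_{k,i}$. The choice $c=1/(1+\eta)$ gives $\kappa_k\le\eta$, and also $v_k\le\eta$. In case (ii), $c=F_k(1,2)/(\omega_{k,1}\omega_{k,2})$ lies in $[1/\Lambda,2]$ and gives $\kappa_k=0$. In case (iii), $\kappa_k=0$ by Lemma~\ref{lem:flows}(b).
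\end{proof}

\section{Proof of Theorem~\ref{th:gauss}}

We use the following consequence of \cite[Theorem 1]{ALPW}: the random walk Metropolis kernel with target $\mathcal N(\mu,I_d/\beta)$ and increments $\mathcal N(0,I_d/(\beta d))$ has spectral gap at least $1/(Cd)$. Note that $2\le J\le1/a$, so universal factors are absorbed in $a^{-C}$.

\subsection{The ladder and the local kernels}

For $\beta\in(0,1]$, let $\pi_\beta=e^{-\beta U}/Z_\beta$. Define
\[
\phi_i(x)=e^{-|x-\mu_i|^2/2},\qquad p_{\beta,i}=\phi_i^\beta\Big/\sum_j\phi_j^\beta,\qquad G_\beta=\int\phi_i^\beta\propto\beta^{-d/2}.
\]
As in \cite{GLR}, we compare the tempered mixture with a mixture of tempered components:
\begin{equation}\label{eq:compare}
a^2\sum_j\phi_j^\beta\le e^{-\beta U}\le\sum_j\phi_j^\beta .
\end{equation}
Hence $a^2JG_\beta\le Z_\beta\le JG_\beta$, $\omega_{\beta,i}\ge a^3$ and $\nu_{\beta,i}\le a^{-2}\mathcal N(\mu_i,I_d/\beta)$. Since $0\le U\le|x-\mu_i|^2/2+\log(1/a)$, we get $\pi_\beta(\beta U)\le d/a^2$. As $\eta\le1/d$,
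\[
w_k\le Z_{\beta_{k-1}}/Z_{\beta_k}\le2a^{-2},\qquad p_{k,i}w_k\le2a^{-4}p_{k-1,i}.
\]

\emph{Condition E3a.} By \eqref{eq:compare},
\[
\pi_\beta(x)\wedge\pi_\beta(y)\ge a^2Z_\beta^{-1}\sum_i\phi_i^\beta(x)\wedge\phi_i^\beta(y).
\]
The Gaussian spectral gap bound then gives, for $\beta=\beta_k$,
\[
\cE_k(f)\ge\frac{a^2G_\beta}{CdZ_\beta}\sum_i\Var_{\mathcal N(\mu_i,I_d/\beta)}(f)\ge\frac{a^2}{Cd}\sum_i\omega_{k,i}\Var_{\nu_{k,i}}(f).
\]

\emph{Condition E3c.} If $\mu_i$ is the centre nearest to $x$, then $\pi_\beta(x+z)/\pi_\beta(x)\ge ae^{-\beta|z|^2/2}$ whenever $\langle x-\mu_i,z\rangle\le0$. So $1-r_k\ge a/C$. The accepted part of the kernel has density at most $Jd^{d/2}e^{\beta_kU(x)}$ with respect to $\pi_k$, and $e^{\beta_kU}\le(2a^{-2}/w_k)^{1+1/\eta}$.

\emph{Condition E2b.} We have $|x-\mu_i|^2\ge|x|^2/(1+1/d)-dR^2$, $\beta_0dR^2\le1$ and $Z_{\beta_0}\ge aG_{\beta_0}$. Hence $\pi_0$ is at most $e/a$ times the proposal of level $0$, and $P_0(x,\cdot)\ge a\pi_0/(2e)$.

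So in both cases E1--E3 hold with $\Lambda$ a universal power of $L$ and $\omega_*=a^3$, apart from E2c and the masses of the rings, which are checked below.

\subsection{Case (i)}

With one ring the two remaining conditions are automatic. Moreover
\[
\log w_k\le\int_{\beta_{k-1}}^{\beta_k}\pi_\beta(U)\,\rmd\beta\le\eta d/a^2,\qquad K\eta\le1+2\log(dR^2).
\]
For large $C_1$, Corollary~\ref{cor}(i) therefore applies with $2\eta d/a^2$ in place of $\eta$.

\subsection{Case (ii)}

\emph{Fixed rings.} Consider any energy rings with $\pi_{k-1}(D)\ge1/(2S)$ for $D\in\cD_k$. We have
\[
\pi_{k-1}(1/w_k)=Z_{(1+\eta)\beta_{k-1}}Z_{(1-\eta)\beta_{k-1}}/Z_{\beta_{k-1}}^2\le2a^{-4}.
\]
The Cauchy--Schwarz inequality gives $\pi_k(D)\ge a^4/(8S^2)$.

We may assume $d\ge2J+8$. Write $x=(z,y)$, where $z$ lies in a $J$-dimensional subspace containing the centres and $y$ is orthogonal to it. Then $U=U_1(z)+|y|^2/2$, and $p_{\beta,i}$ depends only on $z$. Under $\nu_{\beta,i}$, the variable $\beta|y|^2/2$ is independent of $z$ and has the Gamma law of shape $(d-J)/2$. Also $\nu_{\beta,i}[(\beta U_1)^2]\le a^{-C}$, since $0\le U_1\le|z-\mu_i|^2/2+\log(1/a)$.

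The Gamma density $g$ has Fisher information $1/((d-J)/2-2)\le4/d$. Hence $\int(\sqrt{g(\cdot-t)}-\sqrt g)^2\le t^2/d$. Let $g_i$ and $\bar g$ be the densities of $\beta U$ under $\nu_{\beta,i}$ and $\pi_\beta$. Both are mixtures of translates of $g$. By convexity and the triangle inequality, $\int(\sqrt{g_i}-\sqrt{\bar g})^2\le a^{-C}/d$. Since $g_i\le a^{-3}\bar g$, it follows that $\chi_k^2\le a^{-C}/d$.

Differentiating $\pi_\beta$ in $\beta$ gives
\[
\pi_{k-1}|w_k-1|\le\eta\sup_\beta\pi_\beta|\beta U-\pi_\beta(\beta U)|\le a^{-C}d^{-1/2}.
\]
For $d\ge a^{-C_1}$ with $C_1$ large, Lemma~\ref{lem:flows}(b) then yields
\[
\kappa_k\le a^{-C}d^{-3/4},\qquad F_k(i,j)\ge a^6/2 .
\]
In particular E2c holds, by Lemma~\ref{lem:flows}(a). For the weights,
\[
\beta\,\partial_\beta\omega_{\beta,i}=-\Cov_{\pi_\beta}(\beta U_1,p_{\beta,i})+\pi_\beta\Big[p_{\beta,i}\Big(\log p_{\beta,i}-\sum_jp_{\beta,j}\log p_{\beta,j}\Big)\Big].
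\]
The absolute values of these terms add up over $i$ to at most $a^{-C}+2\log J$. So $v_k\le a^{-C}/d$.

On an interval of $d$ levels, the left side of \eqref{eq:balanced} is thus at most $a^{-C}d^{-1/2}$, and the interval is balanced for large $C_1$. Theorem~\ref{th:stab} applies with $b\le2+2\log(dR^2)$ and gives $\Gamma\le L^C$. Hence Theorem~\ref{th:main} holds with $V\le L^C$, uniformly over such rings.

\emph{Quantile rings.} Let $\bar\xi=\lceil8Sd/(a^2\beta_0)\rceil$, and let $\mathcal G$ be the set of multiples of $1/(8S)$ in $[0,\bar\xi]$. Then $|\mathcal G|\le L^C$. Under each $\pi_k$, the density of $U$ is at most $1$, and $\pi_k(U>\bar\xi)\le1/(8S)$ by Markov's inequality. Suppose that
\begin{equation}\label{eq:quantile}
\max_{\xi\in\mathcal G}|\theta^{k-1}_{kN}(U\le\xi)-\pi_{k-1}(U\le\xi)|\le1/(16S).
\end{equation}
Then the boundaries selected for level $k$ belong to $\mathcal G$ and satisfy
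\[
-1/(16S)\le\pi_{k-1}(U\le\xi_\ell)-\ell/S\le3/(16S).
\]
So every ring has $\pi_{k-1}$-mass at least $1/(2S)$.

Let $\mathfrak D_k$ be the set of sequences $(\cD_1,\dots,\cD_k)$ with boundaries in $\mathcal G$ and with this lower bound on the masses. It has at most $|\mathcal G|^{SK}$ elements. Apply \eqref{eq:adapt} to the functions $\un_{\{U\le\xi\}}$, $\xi\in\mathcal G$, at each level $k<K$ with accuracy $1/(16S)$, and to $f$ at level $K$ with accuracy $\delta$. Use each time the failure probability $\gamma/((K+1)|\mathcal G|^{SK+1})$, which multiplies the required $N$ by at most $L^C$.

Outside an event of probability at most $\gamma$, an induction on $k$ shows that \eqref{eq:quantile} holds and that the selected sequence lies in $\mathfrak D_k$, for all $k\le K$. The bound for $f$ follows. \qed

\begin{thebibliography}{99}
\bibitem{AJDD} C. Andrieu, A. Jasra, A. Doucet and P. Del Moral. A note on convergence of the equi-energy sampler. arXiv:0711.0164, 2007.
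\bibitem{ALPW} C. Andrieu, A. Lee, S. Power and A. Q. Wang. Explicit convergence bounds for Metropolis Markov chains: isoperimetry, spectral gaps and profiles. \emph{Ann. Appl. Probab.} 34, 2024. arXiv:2211.08959.
\bibitem{At} Y. F. Atchad\'e. A cautionary tale on the efficiency of some adaptive Monte Carlo schemes. \emph{Ann. Appl. Probab.} 20:841--868, 2010.
\bibitem{Ba} W. Barta. Forgetting the starting distribution in finite interacting tempering. arXiv:1406.0547, 2014.
\bibitem{BDD} B. Bercu, P. Del Moral and A. Doucet. Fluctuations of interacting Markov chain Monte Carlo methods. \emph{Stochastic Process. Appl.} 122, 2012.
\bibitem{DD} P. Del Moral and A. Doucet. Interacting Markov chain Monte Carlo methods for solving nonlinear measure-valued equations. \emph{Ann. Appl. Probab.} 20, 2010.
\bibitem{EL} M. Ebbers and M. L\"owe. Equi-energy sampling does not converge rapidly on the mean-field Potts model with three colors close to the critical temperature. \emph{J. Phys. A} 53, 2020.
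\bibitem{FMP} G. Fort, E. Moulines and P. Priouret. Convergence of adaptive and interacting Markov chain Monte Carlo algorithms. \emph{Ann. Statist.} 39, 2011.
\bibitem{FMPV} G. Fort, E. Moulines, P. Priouret and P. Vandekerkhove. A central limit theorem for adaptive and interacting Markov chains. \emph{Bernoulli} 20, 2014.
\bibitem{GLR} R. Ge, H. Lee and A. Risteski. Simulated tempering Langevin Monte Carlo II: an improved proof using soft Markov chain decomposition. arXiv:1812.00793, 2018.
\bibitem{HIS} R. Han, G. Iyer and D. Slep\v{c}ev. Time-complexity of sampling from a multimodal distribution using sequential Monte Carlo. arXiv:2508.02763, 2025.
\bibitem{HK} X. Hua and S. C. Kou. Convergence of the equi-energy sampler and its application to the Ising model. \emph{Statist. Sinica} 21:1687--1711, 2011.
\bibitem{KZW} S. C. Kou, Q. Zhou and W. H. Wong. Equi-energy sampler with applications in statistical inference and statistical mechanics. \emph{Ann. Statist.} 34:1581--1619, 2006.
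\bibitem{LSG} H. Lee and M. Santana-Gijzen. Convergence bounds for sequential Monte Carlo on multimodal distributions using soft decomposition. arXiv:2405.19553, 2024.
\bibitem{LSh} H. Lee and Z. Shen. Improved bound for mixing time of parallel tempering. arXiv:2304.01303, 2023.
\bibitem{PS} N. S. Pillai and A. Smith. Finite sample properties of adaptive Markov chains via curvature. arXiv:1309.6699, 2013.
\bibitem{Ru} P. Rudzis. Spectral gap bounds for parallel tempering derived from the partition function. arXiv:2612.04551, 2026.
\bibitem{SW} S. C. Schmidler and D. B. Woodard. Lower bounds on the convergence rates of adaptive MCMC methods. ORIE technical report, Cornell University.
\bibitem{SFM} A. Schreck, G. Fort and E. Moulines. Adaptive Equi-Energy sampler: convergence and illustration. arXiv:1207.0662, 2012.
\bibitem{So} S. Son. Rapid convergence of tempering chains to multimodal Gibbs measures. arXiv:2604.04823, 2026.
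\bibitem{WSH} D. B. Woodard, S. C. Schmidler and M. Huber. Conditions for rapid mixing of parallel and simulated tempering on multimodal distributions. \emph{Ann. Appl. Probab.} 19, 2009.
\end{thebibliography}

\end{document}
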